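# Ratios of generalized hypergeometric functions, univalence of mirror maps, and the growth of Gromov–Witten invariants of the quintic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an open set of real parameters, we prove that the successive Wronskians of the Frobenius solutions of the ${}_nF_{n-1}$ equation have no zeros in the cut plane and have monotone argument along the cut. This gives Stieltjes representations for ratios with non-integer parameter shifts, in every order $n$. The confluent case proves two conjectures of Krattenthaler and Rivoal on mirror maps, including the exact radius of convergence. We prove their third conjecture up to finitely many coefficients in the whole family. Combined with known mirror theorems, this gives the predicted large-degree asymptotics of the Gromov–Witten invariants of the quintic threefold in every genus.

## 1. Introduction

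Write $\Lambda=\mathbb C\setminus[1,\infty)$, $\mathbb H=\{\operatorname{Im}z>0\}$ and $\theta=z\,d/dz$. Wronskians are taken with respect to $\theta$. Here a *Pick function* is holomorphic on $\Lambda$, real on $(-\infty,1)$, and has nonnegative imaginary part on $\mathbb H$.

Let $\mathcal T$ be the class of functions $\int_{[0,1]}(1-sz)^{-1}d\omega(s)$ with $\omega$ a probability measure. For $f(0)=1$ the following are equivalent (see [LP]):

- $f\in\mathcal T$;
- $zf$ is Pick;
- $f$ is Pick and positive on $(-\infty,1)$.

Let $\mathcal G_\gamma$ be the class of functions
$$w(z)=\exp\Big(-\int_{[0,1]}\log(1-sz)\,d\nu(s)\Big),\qquad \nu\ge0,\quad \nu([0,1])\le\gamma .$$
Both classes are compact for locally uniform convergence. Every $w\in\mathcal G_\gamma$ satisfies $|w(z)|\ge(1+|z|)^{-\gamma}$. Along each ray from $0$ in $\mathbb H$, and along the upper bank of the cut, its argument is nondecreasing with values in $[0,\pi\gamma]$.

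### Ratios

Ratios of Gauss functions with integer shifts were studied by Küstner [Kü] and, for arbitrary integer shifts, by Dyachenko and Karp [DK]. The latter rely on Runckel's count of zeros [Ru], and name non-integer shifts and generalized hypergeometric functions as open directions. We treat both at once.

**Theorem 1.** *Let $\alpha_1<\dots<\alpha_n$ and $\beta_1<\dots<\beta_n$ satisfy $0<\alpha_l+\beta_j<1$ for all $l,j$. Put $\bar\alpha_k=\sum_{j\le k}\alpha_j$, $\bar\beta_k=\sum_{j\le k}\beta_j$, $\gamma_k=\bar\alpha_k+\bar\beta_k$, and*
$$F_j(z)={}_nF_{n-1}\big(\alpha_1+\beta_j,\dots,\alpha_n+\beta_j;\ (1+\beta_j-\beta_l)_{l\ne j};\ z\big).$$

*(a) For each $k\le n$, the function $z^{-\bar\beta_k}\operatorname{Wr}(z^{\beta_1}F_1,\dots,z^{\beta_k}F_k)$ is a positive multiple of an element of $\mathcal G_{\gamma_k}$.*

*(b) If $n\ge2$ and $h=\beta_2-\beta_1$, then $Q=z(F_2/F_1)^{1/h}$ is a Pick function and is univalent on $\Lambda$. In particular $F_2/F_1\in\mathcal T$.*

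*(c) Let $\widetilde F$ be obtained from $F_1$ by decreasing upper parameters, keeping them positive, and increasing lower parameters, by any real amounts. Then $F_1/\widetilde F\in\mathcal T$.*

The case $k=1$ of (a) belongs to the theory of universally starlike functions [RSS, SW]. The main new content is the case $k\ge2$ and part (b).

### Mirror maps

An infinitesimal shift gives the mirror map. For $0<\alpha_1\le\dots\le\alpha_n<1$ put
$$A(s)=\prod_{j=1}^n\frac{\Gamma(s+\alpha_j)}{\Gamma(\alpha_j)\Gamma(s+1)},\qquad \mu=-A'(0),$$
$$F=\sum_{m\ge0}A(m)z^m,\qquad G=\sum_{m\ge1}\big(A'(m)+\mu A(m)\big)z^m,$$
$$t=\log z-\mu+G/F,\qquad q=e^t .$$
The inverse $z(q)=\sum z_mq^m$ is the *mirror map*. Call $\alpha$ *symmetric* if the multiset $\{\alpha_j\}$ is invariant under $\alpha\mapsto1-\alpha$.

Krattenthaler and Rivoal [KR] study the symmetric case in which the $\alpha_j$ run through the reduced fractions in $(0,1)$ with denominators $N_1,\dots,N_r\ge2$. Their constants are $\Phi_{\mathbf N}=n$ and $C_{\mathbf N}=e^\mu$, and their variable is $z/C_{\mathbf N}$. They proved that $q$ has positive Taylor coefficients and extends to $\Lambda$. For $n\le3$ they found the radius of convergence of $z(q)$, using modularity. For $n\ge4$ they proved that it is at most $q(1)$. They made three conjectures.

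- **Conjecture 1.7.** For $n\ge4$ the radius equals $q(1)$, and $q(1)$ is the only singularity on the circle of convergence.
- **Conjecture 1.8.** For $n\ge4$ one has $z_m<0$ for all $m\ge2$, except that $z_3>0$ when $n=4$. In the nine cases with $n\le3$ the signs alternate, which they proved for large $m$.
- **Conjecture 1.9.** The coefficient of $z^m$ in $(z-1)^kq(z)$ is positive for all $k\ge1$ and $m\ge k+1$.

I know of no earlier proof of these conjectures.

**Theorem 2.** *For $n\ge2$ and all $\alpha\in(0,1)^n$, the function $q$ is Pick and univalent on $\Lambda$, and $e^\mu q/z\in\mathcal T$. Conjecture 1.9 holds.*

**Theorem 3.** *Let $\alpha$ be real and symmetric, with $n\ge4$. Write*
$$q_c=q(1)=e^{-\tau},\qquad \kappa=\prod_j\Gamma(\alpha_j)^{-1},\qquad b=\tau\kappa/F(1).$$

*(a) The mirror map is holomorphic in a neighbourhood of $\{|q|\le q_c\}\setminus\{q_c\}$.*

*(b) As $m\to\infty$,*
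$$z_m\sim-\frac{q_c^{-m}}{b\,m^2\log^2m}\quad(n=4),\qquad z_m\sim-\frac{b\,q_c^{-m}}{(t'(1)\,m)^{n/2}}\quad(n\ge5).$$

*(c) There is an absolute constant $n_0$ such that $z_m<0$ for all $m\ge2$ whenever $n\ge n_0$.*

Parts (a) and (b) prove Conjecture 1.7. Only finitely many $\mathbf N$ have $n<n_0$, so Conjecture 1.8 can fail for at most finitely many pairs $(\mathbf N,m)$. We do not settle that finite set.

### The quintic

Let $N_{g,d}$ be the Gromov–Witten invariant of the quintic threefold in genus $g$ and degree $d$. The next statement was predicted in [CdGP] for $g=0$ and in [BCOV] for all $g$. Convergence of the potentials in some neighbourhood of $0$ is known [CGL1], and all-genus asymptotics for $\mathbb P^2$ were proved in [GTX]. Theorem 3(a) supplies the global input: no singularity is as close to $0$ as the conifold point.

**Theorem 4.** *Take $\alpha=(\frac15,\frac25,\frac35,\frac45)$. For every $g\ge0$ there is $C_g\ne0$ such that*
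$$N_{g,d}\sim C_g\,d^{2g-3}(\log d)^{2g-2}e^{\tau d}\qquad(d\to\infty).$$
*Moreover $C_0=16\pi^4/\tau^2$ and $C_1=1/12$.*

The geometric results used for Theorem 4 are stated in §5. For $g\ge2$ they include the conifold gap theorem of the recent preprint [CGYZ]. Theorems 1–3 do not depend on them.

## 2. Proof of Theorem 1

### 2.1 Two families of Wronskians

In this section let $A(s)=\prod_j\Gamma(s+\alpha_j)/\Gamma(s+1-\beta_j)$. By Euler's beta integral, $A(s)=\int_0^\infty e^{-su}p(u)\,du$, where $p>0$ is the convolution of the functions
$$e^{-\alpha_ju}(1-e^{-u})^{-\alpha_j-\beta_j}/\Gamma(1-\alpha_j-\beta_j).$$
The functions
$$y_j=A(\beta_j)z^{\beta_j}F_j=\int_0^\infty\frac{(ze^{-u})^{\beta_j}}{1-ze^{-u}}\,p(u)\,du\tag{1}$$
solve $\prod(\theta-\beta_j)y=z\prod(\theta+\alpha_j)y$.

In $v_j=y_j-y_{j+1}$ the pole of the integrand cancels. Hence $v_j$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$. Put $W_0=V_0=1$ and
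$$W_k=\operatorname{Wr}(y_1,\dots,y_k)=z^{\bar\beta_k}w_k,\qquad V_k=\operatorname{Wr}(v_1,\dots,v_k).$$
Each $w_k$ is holomorphic on $\Lambda$ and real on $(-\infty,1)$, with $w_k(0)>0$. Abel's formula gives $w_n=w_n(0)(1-z)^{-\gamma_n}$. Since $W_k=\operatorname{Wr}(v_1,\dots,v_{k-1},y_k)$, Jacobi's identity for Wronskians gives
$$V_k\,\theta W_k-W_k\,\theta V_k=V_{k-1}W_{k+1}\qquad(1\le k<n).\tag{2}$$

We need the behaviour at the three singular points.

*At $0$.* We have $V_k/W_k\to1$, because the other terms in the multilinear expansion of $V_k$ have larger exponents.

*At $1$.* The local exponents are real, so
$$W_k\sim c(1-z)^{e_k}\log^{j}\frac1{1-z}$$
for some $c\ne0$, real $e_k$ and integer $j\ge0$.

*At $\infty$.* For $z\in\mathbb H$ with $|z|>1$, the connection formula [DLMF, 16.8.8] reads
$$y_j=2\pi i\sum_{l}\frac{c_l\,\hat a_l}{\hat a_l-\hat b_j}\,z^{-\alpha_l}\phi_l(1/z),\qquad c_l=\frac{\prod_{r\ne l}\Gamma(\alpha_r-\alpha_l)}{\prod_r\Gamma(1-\alpha_l-\beta_r)}\ne0.\tag{3}$$
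Here $\hat a_l=e^{2\pi i\alpha_l}$ and $\hat b_j=e^{-2\pi i\beta_j}$ are $2n$ distinct numbers. The series $\phi_l$ is independent of $j$, and $\phi_l(0)=1$.

The Cauchy determinant $\det[(\hat a_l-\hat b_j)^{-1}]_{l,j\le k}$ is nonzero. So is
$$\det\big[(\hat a_l-\hat b_j)^{-1}-(\hat a_l-\hat b_{j+1})^{-1}\big]_{l,j\le k},$$
since a nonconstant rational function of degree at most $k$ cannot take one value $k+1$ times. By the Cauchy–Binet formula, both $W_k$ and $V_k$ are asymptotic to nonzero multiples of $z^{-\bar\alpha_k}$ in $\overline{\mathbb H}$.

### 2.2 An angle lemma

As in the classical counts for ${}_2F_1$ (see [Ru]), we follow arguments along the cuts. The next lemma lets us pass from one Wronskian to the next.

**Lemma 5.** *Let $f,g$ be holomorphic near a real interval $I$. Suppose that on $I$ we have $g\ne0$, $(\arg g)'\ge0$, and $f'=cg$ with $c(x)>0$. Continue $\arg f$ along $I$, passing above its zeros, and put $\chi=\arg g-\arg f$. Suppose that $\chi$ has limits $\chi_-$ and $\chi_+$ at the left and right ends of $I$, with $\chi_-\ge0$.*

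*Then $\chi_+\ge0$. If also $\chi_+<\pi$, then $f\ne0$ and $(\arg f)'\ge0$ on $I$.*

*Proof.* Away from the zeros of $f$,
$$(\arg f)'=|f'/f|\sin\chi,\qquad \chi'\ge-|f'/f|\sin\chi .$$
The zeros of $f$ are simple. Just before each one, $\chi$ tends to an odd multiple of $\pi$, and it then jumps by $+\pi$. Comparison with constant solutions shows that an inequality $\chi\ge j\pi$, once true, remains true.

Also, $\chi$ increases while it lies in $(-\pi,0)$. So $\chi_-\ge0$ forces $\chi\ge0$ near the left end, and hence on all of $I$. If $\chi_+<\pi$, then $0\le\chi<\pi$ throughout and no jump occurs. ∎

### 2.3 Proof of (a)

In Steps 1 and 2 we assume
$$w_k>0\ \text{ on }(-\infty,0]\ \text{ for all }k.\tag{P}$$
Step 3 removes this assumption.

**Step 1: the $V_k$ have no zeros.** We work on the lower bank $z=e^{x-i\pi}$, $x\in\mathbb R$, and put $\rho_k=V_k/W_k$. We show by upward induction that $V_k$ has no zeros in $\mathbb C\setminus(-\infty,0]$ or on its banks, and that $\arg\rho_k$ is nondecreasing from $0$ to $\pi\gamma_k$.

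The case $k=0$ is trivial. By (2) and (P),
$$\rho_k'=-\rho_{k-1}\frac{W_{k+1}W_{k-1}}{W_k^2}=c(x)\,e^{i\pi(1-\beta_{k+1}+\beta_k)}\rho_{k-1},\qquad c(x)>0 .$$
Let $M$ be the number of zeros of $V_k$ in $\mathbb C\setminus(-\infty,0]$. Apply the argument principle to this domain, cut off by a small and a large circle and indented at any zeros on the banks. The asymptotics in §2.1 and conjugation symmetry give $\arg\rho_k(+\infty)=\pi(\gamma_k+M)$.

In Lemma 5 we therefore have
$$\chi_-=\pi(1-\beta_{k+1}+\beta_k)>0,\qquad\chi_+=\pi(1-\alpha_k-\beta_{k+1}-M)<\pi .$$
Since $\chi_+\ge0$, we get $M=0$. The lemma gives the remaining claims. In particular $V_k>0$ on $(0,\infty)$.

**Step 2: the $w_k$ have no zeros.** We show by downward induction that:

- $w_k$ has no zeros in $\Lambda$ or on its banks;
- $e_k\le0$;
- $\arg w_k(x+i0)$ is nondecreasing on $(1,\infty)$, from $-\pi e_k$ to $\pi\gamma_k$.

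This is clear for $k=n$. For $k<n$ put $\sigma_k=W_k/V_k$. By (2),
$$\theta\sigma_k=\frac{V_{k-1}}{V_k^2}\,W_{k+1}.$$
Thus $\sigma_k$ increases on $(0,1)$ from the value $1$, and so $e_k\le0$. If $e_k<0$, differentiation gives $e_{k+1}=e_k-1$. In either case $e_{k+1}\le e_k$.

Apply Lemma 5 on the upper bank of $(1,\infty)$, with $f=\sigma_k$ and $g=W_{k+1}$. Arguments are continued from $(0,1)$, passing above $1$. If $w_k$ has $M$ zeros in $\Lambda$, the argument principle gives $\arg w_k(+\infty+i0)=\pi(\gamma_k+M)$. Hence
$$\chi_-=\pi(e_k-e_{k+1})\ge0,\qquad\chi_+=\pi(\alpha_{k+1}+\beta_{k+1}-M)<\pi .$$
Again $M=0$, and the lemma completes the induction.

Now choose $\nu\ge0$ on $(0,1]$ with $\pi\nu((1/x,1])=\arg w_k(x+i0)$ for $x>1$. The bounded harmonic functions $\arg w_k$ and $-\int\arg(1-sz)\,d\nu(s)$ on $\mathbb H$ have the same boundary values. They therefore agree, and $w_k/w_k(0)\in\mathcal G_{\gamma_k}$.

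**Step 3: (P) always holds.** It holds for $k=n$, which settles $n=1$. We use induction on $n$. Fix all parameters except $\alpha_n$, and let $\alpha_n$ vary in $J=(\alpha_{n-1},1-\beta_n]$. Let $O\subset J$ be the set on which $w_k>0$ on $(-\infty,0]$ for all $k<n$.

At $\alpha_n=1-\beta_n$ the last factor of $A$ equals $1$. The functions $w_1,\dots,w_{n-1}$ are then those of the equation of order $n-1$. By induction this endpoint lies in $O$, and there these functions have no zeros in $\Lambda$.

For $j<n$, formula (3) extends continuously to all of $J$, and $c_1,\dots,c_{n-1}$ stay nonzero. So for $k<n$ the function $(1+r)^{\gamma_k}w_k(-r)$ is continuous on $[0,\infty]\times J$ and nonzero at $r=\infty$. Hence $O$ is open.

At every point of $O$ the $w_k$ have no zeros in $\Lambda$, by Step 2. The negative axis lies in the *interior* of $\Lambda$, so Hurwitz's theorem shows that $O$ is closed. Thus $O=J$. ∎

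### 2.4 Proof of (b) and (c)

Put $z=e^\zeta$ with $0<\operatorname{Im}\zeta<\pi$. By Steps 1 and 2, the bounded harmonic function $\arg\sigma_1$ is nondecreasing from $0$ to $\pi\gamma_1$ on both boundary lines of this strip. The Poisson formula gives
$$0<\arg\sigma_1<\pi,\qquad\operatorname{Im}\frac{d}{d\zeta}\log\sigma_1>0 .$$
Integration along segments (the Noshiro–Warschawski argument) shows that $\log\sigma_1$ is injective, and hence so is $\sigma_1$. Therefore $y_2/y_1=1-1/\sigma_1$ maps $\mathbb H$ injectively into $\mathbb H$. By (1), $F_1$ and $F_2$ lie in $\mathcal T$ and have no zeros in $\Lambda$. So $Q$ is well defined, and $h\arg Q=\arg(y_2/y_1)\in(0,\pi)$ on $\mathbb H$.

Next use the identity
$$\frac{(-w)^h}{1-w}=\frac{\sin\pi h}{\pi}\int_0^\infty\Big(\frac1{1-\lambda w}-\frac1{1-w}\Big)\frac{\lambda^{-h}\,d\lambda}{1-\lambda}.$$
Put $w=ze^{-u}$ and integrate against $e^{-\beta_1u}p(u)\,du$. This gives
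$$e^{-i\pi h}\frac{y_2(z)}{y_1(z)}=\frac{\sin\pi h}{\pi}\int_0^\infty\Big(\frac{F_1(\lambda z)}{F_1(z)}-1\Big)\frac{\lambda^{-h}\,d\lambda}{1-\lambda}.$$
Since $F_1\in\mathcal G_1$, we have
$$(\lambda-1)\operatorname{Im}\frac{F_1(\lambda z)}{F_1(z)}\ge0\qquad(z\in\mathbb H,\ \lambda>0).\tag{4}$$
So the integral has nonpositive imaginary part, and $\arg(y_2/y_1)\le\pi h$.

By the open mapping theorem, $0<\arg Q<\pi$ on $\mathbb H$. Hence $Q$ is Pick and is injective on $\mathbb H$. By symmetry it maps the lower half-plane injectively into itself. As a nonconstant Pick function, it is strictly increasing on $(-\infty,1)$. So $Q$ is univalent on $\Lambda$. Finally $F_2/F_1=(Q/z)^h\in\mathcal T$, since $0<h<1$. This proves (b).

For (c), comparison of coefficients gives $\widetilde F(z)=\mathbb E\,F_1(Xz)$, where $X\in(0,1]$ is a product of independent beta variables. By (4), $\operatorname{Im}(\widetilde F/F_1)\le0$ on $\mathbb H$. This ratio is positive on $(-\infty,1)$, so its reciprocal lies in $\mathcal T$. ∎

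## 3. Proof of Theorem 2

From now on $A,F,G,t,q$ are as in §1. Let $U>0$ be the random variable with $\mathbb Ee^{-sU}=A(s)$, and let $p>0$ be its density. Then $\mu=\mathbb EU$.

Apply Theorem 1 with $\beta_j=j\varepsilon$ and with distinct parameters tending to the given $\alpha_j$ as $\varepsilon\to0$. Coefficient by coefficient,
$$F_1\to F,\qquad \frac{F_2-F_1}h\to G,\qquad Q\to e^\mu q,\qquad \frac{w_2}{w_2(0)}\to F^2\theta t .$$
By compactness of $\mathcal T$ and $\mathcal G_\gamma$, we get $e^\mu q/z\in\mathcal T$ and
$$F\in\mathcal G_{\alpha_1},\qquad W:=F^2\,\theta t\in\mathcal G_{\alpha_1+\alpha_2}.\tag{5}$$
The convergence of $Q$ is locally uniform on $\Lambda$, so $q$ is univalent by Hurwitz's theorem.

If $\omega$ represents $e^\mu q/z$, the coefficient in Conjecture 1.9 equals
$$e^{-\mu}\int(1-s)^ks^{m-k-1}\,d\omega(s).$$
This is positive, because $q$ has a branch point at $1$ [KR, Theorem 1.3] and so $\omega$ is not carried by $\{0,1\}$. In the remaining case $n=1$ of the conjecture, the coefficients are rescaled Catalan numbers, whose moment representation is classical. ∎

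## 4. Proof of Theorem 3(a)

Let $\alpha$ be symmetric and $n\ge4$. Then
$$F(z)=\mathbb E\frac1{1-ze^{-U}},\qquad Y(z):=-tF=\mathbb E\frac{U-\log z}{1-ze^{-U}} .$$
The function $Y$ is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. Since $q$ is Pick, for $x>1$ we have
$$0<\operatorname{Im}t(x+i0)=\frac{\pi Y(x)\,p(\log x)}{|F(x+i0)|^2}\le\pi.\tag{6}$$

### 4.1 The ends of the cut

Put $\xi=1-z$ and $s=n/2-1\ge1$. Near $0$, the density $p(u)$ equals $\kappa u^s/\Gamma(s+1)$ times a holomorphic function with value $1$ at $0$. Define
$$L_s(\xi)=\Gamma(-s)\,\xi^s\quad(n\text{ odd}),\qquad L_s(\xi)=\frac{(-1)^{s+1}}{s!}\,\xi^s\log\xi\quad(n\text{ even}).$$
Comparing jumps across the cut gives
$$F=h_1(\xi)+\kappa\,h_2(\xi)L_s(\xi),\tag{7}$$
with $h_1,h_2$ holomorphic at $0$ and $h_2(0)=1$. In particular, $F$ and $q$ are continuous at $1$.

The Mellin transforms of $F(-x)$ and $Y(x)$ at a point $w$ with $0<\operatorname{Re}w<\alpha_1$ are
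$$A(-w)\frac{\pi}{\sin\pi w}\qquad\text{and}\qquad A(-w)\Big(\frac{\pi}{\sin\pi w}\Big)^2 .$$
Comparing the leading terms at the pole $w=\alpha_1$ gives, as in [KR, Theorem 1.3],
$$q(z)\to-e^{-\pi\cot\pi\alpha_1},\qquad F(z)=O(|z|^{-\alpha_1/2})\qquad(z\to\infty).\tag{8}$$
This holds uniformly up to the banks, because $\infty$ is a regular singular point.

### 4.2 A weighted mean along the cut

Split $\alpha$ into pairs $\{a,1-a\}$ and at most one singleton $\{\frac12\}$. To each pair attach $\ell=\pi/\sin\pi a\ge\pi$. Let $\ell_1\ge\ell_2$ be the two largest of these numbers, so that $\ell_1=\pi/\sin\pi\alpha_1$. Put
$$P=\int_1^\infty F(x+i0)\,\frac{dx}x\Big/\int_1^\infty Y(x)\,\frac{dx}x .$$

**Lemma 6.** *We have $\tau>\ell_1$, $\operatorname{Re}P\ge1/\tau$ and $\operatorname{Im}P>\pi/(\tau^2+\pi^2)$.*

*Proof.* By (8), we may move the path of the first integral to the ray $1+i\mathbb R_+$. Along that ray,
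$$\int\frac{dz}{z(1-ze^{-u})}=u+i\pi+\log(1-e^{-u}).$$
For the second integral use $\int_{-u}^\infty\frac{y\,dy}{e^y-1}<\frac{u^2}2+\frac{\pi^2}3$. Taking expectations, we obtain
$$\int_1^\infty F\,\frac{dx}x=\mu-\sum_{m\ge1}\frac{A(m)}m+i\pi,\qquad\int_1^\infty Y\,\frac{dx}x<M:=\frac{\mu^2+\operatorname{Var}U}2+\frac{\pi^2}3 .$$

The sequence $m\,(a)_m(1-a)_m/m!^2$ increases to $1/\ell$. Hence $A(m)\le1/(\ell_1\ell_2m^2)$. Put
$$S=\frac{\zeta(2)}{\ell_1\ell_2}\le\frac16,\qquad \epsilon=\frac{\zeta(3)}{\ell_1\ell_2}.$$
Since $Y(1)>\mu$, we have $\tau=Y(1)/F(1)>\mu/(1+S)$. For the claims about $P$ it suffices to prove
$$\mu(\mu-\epsilon)\ge(1+S)M,\qquad(1-2S)\mu^2+\pi^2\ge M.\tag{9}$$

A pair contributes $\ell^2-\pi^2/3$ to $\operatorname{Var}U$. To $\mu$ it contributes
$$m_a=\int_0^1\frac{x^{a-1}+x^{-a}-2}{1-x}\,dx .$$
Since $\ell=\int_0^1\frac{x^{a-1}+x^{-a}}{1+x}\,dx$, we have
$$\ell-m_a=\int_0^1\Big(\frac2{1-x}-\frac{2x\,(x^{a-1}+x^{-a})}{1-x^2}\Big)dx\le\pi-4\log2<0.37,$$
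the maximum being at $a=\frac12$ by the AM–GM inequality. The singleton contributes $2\log2$ to $\mu$ and $\pi^2/3$ to $\operatorname{Var}U$.

Put $\mu_0=\ell_1+\ell_2-0.74>5.5$ and $\delta=\mu-\mu_0\ge0$. Every further pair has
$$\ell^2\le\tfrac43(\ell-0.37)^2\le\tfrac23\mu_0m_a,$$
and the singleton has $\pi^2/3\le\frac23\mu_0\cdot2\log2$. Therefore
$$2M\le\mu^2+\ell_1^2+\ell_2^2+\tfrac23\mu_0\delta .$$
So (9) follows from
$$(1-S)\mu^2-2\epsilon\mu\ge(1+S)\big(\ell_1^2+\ell_2^2+\tfrac23\mu_0\delta\big),$$
$$(1-4S)\mu^2+2\pi^2\ge\ell_1^2+\ell_2^2+\tfrac23\mu_0\delta .$$
With $\mu=\mu_0+\delta$ and $\epsilon\le S\le\frac16$, the left side minus the right side is nondecreasing in $\delta$ in both inequalities. We may thus take $\delta=0$.

Let $r_j=1/\ell_j\le1/\pi$, and put
$$E=r_1r_2(\mu_0^2-\ell_1^2-\ell_2^2)=2-1.48(r_1+r_2)+0.5476\,r_1r_2,$$
$$w=r_1r_2\mu_0=r_1+r_2-0.74\,r_1r_2 .$$
Both are monotone in each $r_j$, so $E>1.11$ and $w<0.562$. After multiplication by $r_1r_2$, the two inequalities become
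$$E\ge\zeta(2)(w^2+r_1^2+r_2^2)+2\zeta(3)r_1r_2w,\qquad E\ge4\zeta(2)w^2-2\pi^2r_1r_2 .$$
The first right side is less than $0.853+0.137=0.99$. The second is at most $\frac{2\pi^2}3(r_1^2-r_1r_2+r_2^2)\le\frac23$. This proves (9).

Finally, $\mu_0-(1+S)\ell_1=\ell_2-0.74-\zeta(2)/\ell_2>0$, so $\tau>\ell_1$. ∎

### 4.3 The image of the cut avoids the disc

Consider the curve $\sigma(x)=F(x+i0)/Y(x)=-1/t(x+i0)$ for $x\ge1$. It starts at $1/\tau$, and $\theta\sigma=W/Y^2$. Symmetry gives $\alpha_1+\alpha_2\le1$. By (5), the tangent angle $\Theta(x)=\arg W(x+i0)$ is nondecreasing with values in $[0,\pi]$. Hence the curve is convex:
$$\operatorname{Im}\big[e^{-i\Theta(x_0)}(\sigma(x)-\sigma(x_0))\big]=\int_{x_0}^x|\sigma'(v)|\sin\big(\Theta(v)-\Theta(x_0)\big)\,dv\ge0 .$$
The point $P$ is a weighted mean of the points $\sigma(x)$. So, for every $x_0>1$,
$$\cos\Theta(x_0)\,\operatorname{Im}(P-\sigma(x_0))-\sin\Theta(x_0)\,\operatorname{Re}(P-\sigma(x_0))\ge0.\tag{10}$$

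Suppose that $|q(x_0+i0)|\le q_c$ for some $x_0>1$. By (6) and Lemma 6, $\sigma(x_0)=1/(r-iy)$ with $r\ge\tau>\pi$ and $0<y\le\pi$. Therefore
$$\operatorname{Re}\sigma(x_0)<\frac1\tau\le\operatorname{Re}P,\qquad\operatorname{Im}\sigma(x_0)\le\frac{\pi}{\tau^2+\pi^2}<\operatorname{Im}P .$$
Since $\operatorname{Re}\sigma(x_0)<\sigma(1)$, the angle $\Theta$ exceeds $\pi/2$ somewhere before $x_0$. So $\pi/2<\Theta(x_0)\le\pi$, and the left side of (10) is negative. This is a contradiction.

Thus $|q|>q_c$ on both open banks. By (8) and $\tau>\ell_1$, the same holds at $\infty$. Because $q$ is univalent, the boundary of $\Omega=q(\Lambda)$ lies in the image of the banks, $1$ and $\infty$. So it meets the closed disc $|q|\le q_c$ only at $q_c$. That disc with $q_c$ removed is connected and contains $0$, so it lies in $\Omega$. The mirror map is holomorphic on $\Omega$. ∎

## 5. Coefficient asymptotics

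Put $\eta=1-q/q_c$ and $L=\log(1/\xi)$. From $t=-Y/F$ and (7) we obtain, for $n=4$,
$$\eta\sim b\,\xi L,\qquad\theta t\sim bL,\qquad\theta^2t\sim b/\xi,\qquad L\sim\log(1/\eta).\tag{11}$$
For $n\ge5$ we obtain
$$\eta=H(\xi)-bL_s(\xi)+O(\xi^{s+1/2}),\tag{12}$$
where $H$ is holomorphic, $H(0)=0$, and $H'(0)=t'(1)>0$ by (5).

In both cases the two banks leave $q_c$ tangentially to the positive real direction. Away from $z=1$ their images stay outside a larger disc, by §4.3. Hence, for some $\varepsilon>0$, the domain $\Omega$ contains
$$\Delta=\{q\ne q_c:\ |q|<q_c+\varepsilon,\ |\arg\eta|<3\pi/4\}.$$
Also $z\to1$ as $q\to q_c$, since no other point of $\Lambda$ or of its boundary is mapped to $q_c$.

We can therefore use the Flajolet–Odlyzko transfer theorems [FS, Chapter VI]. For $f$ holomorphic in $\Delta$ they state:

- if $f=O(\eta^{-a})$ with $a\in\mathbb R$, then $[q^m]f=O(m^{a-1}q_c^{-m})$;
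- if $f\sim\eta^{-a}\log^r(1/\eta)$ with $a>0$, then $[q^m]f\sim m^{a-1}(\log m)^rq_c^{-m}/\Gamma(a)$.

### Proof of Theorem 3(b)

For $n=4$, (11) gives
$$\sum m^2z_mq^m=\frac{d^2z}{dt^2}=\frac z{(\theta t)^2}-\frac{z\,\theta^2t}{(\theta t)^3}\sim-\frac1{b\,\eta\log^2(1/\eta)} .$$
For $n\ge5$, inverting (12) gives
$$z=(\text{polynomial in }\eta)-b\,t'(1)^{-s-1}L_s(\eta)+O(\eta^{s+1/2}).$$
Since $[u^m]L_s(1-u)\sim m^{-s-1}$, the transfer theorems give both formulas. ∎

### Proof of Theorem 4

We use the following results.

**(G0)** By [Gi, LLY],
$$5+\sum_{d\ge1} d^3N_{0,d}\,q^d=\frac5{(1-z)F^2(\theta t)^3}.$$

**(G1)** By [Zi, Theorem 1],
$$2\sum_{d\ge1} N_{1,d}\,q^d=\frac{25}6\frac GF-\frac{62}3\log F-\frac16\log(1-z)-\log\theta t .$$

**(G2)** For $g\ge2$,
$$\sum_{d\ge0}N_{g,d}\,q^d=F^{2g-2}(1-z)^{g-1}\,P_g\Big(\frac1{1-z},\frac{\theta^2t}{\theta t},\frac{\theta F}F,\frac{\theta^2F}F,\frac{\theta^3F}F\Big).$$
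Here $P_g$ is a polynomial [CGL1]. It has degree at most $3g-3$ for the weights $1,1,1,2,3$, by the Feynman rule of [CGL2]; see also [GJR].

**(G3)** The leading term of the conifold gap theorem [CGYZ] says the following. In (G2), replace $(F,t)$ by $(\varpi_0,\varpi_1/\varpi_0)$. Here $\varpi_1$ is the vanishing period, which has a simple zero at $z=1$, and $\varpi_0$ is a period holomorphic and nonzero there. The resulting function has a pole of order exactly $2g-2$ at $z=1$.

By (5), the right sides in (G0)–(G2) are holomorphic on $\Lambda$. As functions of $q$ they are therefore holomorphic on $\Delta$. For the quintic, $\kappa=\sqrt5/(4\pi^2)$.

By (11), the right side of (G0) is asymptotic to $5/(\tau^2\kappa^2\eta L^2)$. Transfer gives the case $g=0$.

The $t$-derivative of the right side of (G1) is asymptotic to $1/(6\eta)$. This term comes from $\log(1-z)$, and the others are $O(1/(\eta L))$. Transfer gives the case $g=1$.

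For $g\ge2$, let $c_g$ be the coefficient in $P_g$ of the $(3g-3)$-th power of its first argument. After the substitution in (G3), the last four arguments are holomorphic at $1$. So the coefficient of $\xi^{2-2g}$ is $c_g\varpi_0(1)^{2g-2}$, and (G3) gives $c_g\ne0$.

Before the substitution, the last four arguments are $O(1/(\xi L))$, $O(L)$, $O(\xi^{-1})$ and $O(\xi^{-2})$. Each is $o(\xi^{-\text{weight}})$. Hence
$$\sum N_{g,d}\,q^d\sim c_g\,(F(1)/\xi)^{2g-2}\sim c_g\,(\tau\kappa L/\eta)^{2g-2}.$$
Transfer gives the theorem, with $C_g=c_g(\tau\kappa)^{2g-2}/(2g-3)!$. ∎

## 6. Proof of Theorem 3(c)

Throughout, $n$ is large and implied constants are absolute. Let $m\ge2$ and $k=m-1$.

**Estimates for $A$.** Write $A=\prod a_j$, where $a_j(s)=\mathbb Ee^{-sU_j}$ is the $j$-th gamma quotient. Then $a_j(1)=\alpha_j$, and
$$\log a_j(s)=-\int_0^\infty(1-e^{-sv})K_j(v)\frac{dv}v,\qquad K_j(v)=\frac{e^{-\alpha_jv}-e^{-v}}{1-e^{-v}}\in(0,1).$$
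It follows that $|A'/A|\le\mu$ for $\operatorname{Re}s\ge0$, and that $0\le-a_j'/a_j\le1/s$ for $s>0$. Also $1/\alpha_j-1\le\mathbb EU_j\le1/\alpha_j$. Hence $\mu\le n/\alpha_1$ and $\mathbb EU_1\ge1/(2\alpha_1)$.

At least $n/2$ indices have $\alpha_j\le\frac12$. For these, $K_j(v)\ge\frac12e^{-v/2}$, and Frullani's integral gives
$$\frac{|a_j(s+iy)|}{a_j(s)}\le\Big(1+\frac{y^2}{(s+1)^2}\Big)^{-1/4},\qquad\frac{a_j(k/2)^2}{a_j(k)}\le\frac{\sqrt{1+2k}}{1+k}\le m^{-1/5}.$$
For the other indices both quotients are at most $1$. In addition $a_1(k/2)^2\le4\alpha_1a_1(k)$. So, for $n\ge16$ and $N=(n-2)/10$,
$$|A(s+iy)|\le A(s)\Big(1+\frac{y^2}{(s+1)^2}\Big)^{-2},\qquad A(k/2)^2\le4\alpha_1m^{-N}A(k).\tag{13}$$
Fourier inversion then gives $p(u)\le(s+1)e^{su}A(s)$ for $s>0$.

**Choice of contour.** Define $R$ by $R^{1/2}A(1/2)=\alpha_1n^{-4}$. By (13) with $k=1$,
$$R\ge RA(1)/\alpha_1\ge D_n:=2^{N-2}n^{-8}\to\infty .$$
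Put $T=A(k)/\alpha_1$. We have $a_1(k)\ge\alpha_1/k$, and Jensen's inequality gives $a_j(k)\ge\alpha_j^k$. Therefore
$$T\ge k^{-1}(D_n/R)^k.\tag{14}$$

Jensen's inequality also gives $\log R\le\mu-\mathbb EU_1$. Since $\mu-\log x\le Y(x)\le\mu+1$ for $x\ge1$, we get
$$\frac1{2\alpha_1}\le Y(x)\le\frac{2n}{\alpha_1}\qquad(1\le x\le R).$$

Now use the Mellin–Barnes formula
$$F(z)-1=-\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}A(s)\,\frac{\pi(-z)^s}{\sin\pi s}\,ds,$$
and the same formula for $G$ with $A'+\mu A$ in place of $A$. By (13), on the slit disc $|z|\le R$, banks included, $F-1$ and $\theta F$ are $O(n^{-4})$, while $G$ and $\theta G$ are $O(n^{-3})$. Hence $g=G/F$ satisfies $|g|,|\theta g|\le n^{-2}$ there. By (6), the function $y(u)=\operatorname{Im}t(e^u+i0)$ satisfies
$$\frac{p(u)}{\alpha_1}\le y(u)\le\frac{7n\,p(u)}{\alpha_1}\qquad(0<u\le\log R).$$

**The coefficient.** Lagrange inversion gives $mz_m=\frac1{2\pi i}\oint q^{-m}dz$. Deform the contour to the boundary of the slit disc. This gives
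$$-m\,q_c^m z_m=\frac1\pi\int_0^{\log R}\mathcal E(u)\sin(my(u))\,du+O\big((2/R)^k\big),$$
where $\mathcal E(u)=e^u|q_c/q(e^u+i0)|^m$. The bound on $\theta g$ gives
$$e^{-k_+u}\le\mathcal E(u)\le e^{-k_-u},\qquad k_\pm=k(1\pm2n^{-2}).$$

Use $\sin v\ge v-v^2$. Since $|A'/A|\le n/s$ for $s>0$, replacing $k$ by $k_\pm$ changes $A(k)$ and $A(k/2)$ by factors $1+O(1/n)$.

The linear term contributes at least
$$\frac m{\pi\alpha_1}\Big(A(k_+)-R^{1/2-k}A(1/2)\Big)\ge\frac m\pi\Big(\frac T2-R^{-k}\Big).$$
For the quadratic term, apply the bound on $p$ with $s=k_-/2$, and then (13). Its contribution is
$$O\Big(\frac{m^2n^2}{\alpha_1^2}\int_0^\infty e^{-k_-u}p(u)^2\,du\Big)=O\Big(\frac{m^3n^2}{\alpha_1^2}A(k/2)^2\Big)=O\big(n^2m^{3-N}T\big).$$
Finally, (14) gives $(2/R)^k\le k(2/D_n)^kT$. Altogether,
$$-q_c^mz_m\ge\Big(\frac1{2\pi}-o(1)\Big)T\qquad(n\to\infty),$$
uniformly in $m\ge2$ and in $\alpha$. ∎
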